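\documentclass{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\setlist{itemsep=2pt,parsep=1pt}

\newcommand{\eps}{\varepsilon}
\newcommand{\exth}{\delta_{\rm e}(\Delta)}
\newcommand{\dom}{\mathrm{Dom}}
\newcommand{\Ball}{\mathrm{Ball}}

\title{A Short Proof of Local Resilience for\\ Bounded Degree Spanning Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allen, B\"ottcher, Kohayakawa and Neve recently proved a random graph analogue
of the Sauer--Spencer theorem. It says that if $p\ge C(\log n/n)^{1/\Delta}$,
then in spanning subgraphs of a typical $G(n,p)$, minimum degree
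$(1-1/(2\Delta)+\gamma)pn$ forces a copy of each $n$-vertex graph of maximum
degree at most $\Delta$ in which $Cp^{-2}$ vertices lie in no triangle.

We give a simpler proof of this theorem and of its general form involving the
extension threshold. The proof uses no blow-up lemma, no super-regular pairs
and no clique factor. From the regularity method it needs only the sparse
regularity lemma and the fact that most vertex neighbourhoods inherit
regularity.
\end{abstract}

\section{Introduction}

Many extremal theorems about subgraphs of the complete graph remain true for
subgraphs of the binomial random graph $G(n,p)$. For Tur\'an-type problems this
was shown in great generality by Conlon and Gowers~\cite{CG} and by
Schacht~\cite{Schacht}. For spanning subgraphs the corresponding notion is
\emph{local resilience}, whose systematic study began with Sudakov and
Vu~\cite{SV}. One asks what proportion of the edges at each vertex an adversary
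may delete without destroying all copies of a given graph. The answer is known,
for example, for Hamilton cycles~\cite{LS} and, when $p$ is not too small, for
bounded degree graphs of sublinear bandwidth~\cite{ABET}.

When only the maximum degree of the graph to be embedded is restricted, the
classical result for dense hosts is the following.

\begin{theorem}[Sauer and Spencer~\cite{SS}]\label{thm:SS}
Every $n$-vertex graph of minimum degree at least $(1-1/(2\Delta))n$ contains
all $n$-vertex graphs of maximum degree at most $\Delta$.
\end{theorem}

The Bollob\'as--Eldridge--Catlin conjecture predicts that $2\Delta$ can be
replaced by $\Delta+1$. A recent preprint of Lin and Yang~\cite{LY} gives a
proof for fixed $\Delta$ and large $n$. We shall not use that work.

\subsection{Our Results}

Allen, B\"ottcher, Kohayakawa and Neve~\cite{ABKN} carried
Theorem~\ref{thm:SS} over to random graphs. The purpose of this paper is to
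give a simpler proof of their result. As usual, \emph{a.a.s.}\ means with
probability tending to $1$ as $n\to\infty$.

\begin{theorem}[\cite{ABKN}]\label{thm:basic}
Given $\Delta\ge2$ and $\gamma>0$, let $C$ be sufficiently large and let
$p\ge C(\log n/n)^{1/\Delta}$. Then a.a.s.\ every spanning subgraph $G$ of
$G(n,p)$ with $\delta(G)\ge(1-1/(2\Delta)+\gamma)pn$ contains every $n$-vertex
graph $H$ such that $\Delta(H)\le\Delta$ and at least $Cp^{-2}$ vertices of $H$
lie in no triangle.
\end{theorem}

The assumption on triangles cannot be dropped, by an observation of Huang, Lee
and Sudakov~\cite{HLS}. The full result of~\cite{ABKN} replaces the constant
$1-1/(2\Delta)$ by a parameter of dense graphs.

\begin{definition}[Extension threshold]\label{def:ext}
Let $\exth$ be the infimum of the numbers $\delta$ with the following property.
For each $\gamma>0$ there is $\eta>0$ such that, whenever $n$ is large and
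$G,H$ are $n$-vertex graphs with $\delta(G)\ge(\delta+\gamma)n$ and
$\Delta(H)\le\Delta$, every embedding into $G$ of an induced subgraph of $H$ on
at most $\eta n$ vertices extends to an embedding of $H$.
\end{definition}

\begin{theorem}[\cite{ABKN}]\label{thm:main}
Theorem~\ref{thm:basic} remains true under the degree condition
$\delta(G)\ge(\exth+\gamma)pn$.
\end{theorem}

We prove Theorem~\ref{thm:main}. It implies Theorem~\ref{thm:basic} because
\begin{equation}\label{eq:bounds}
 1-\frac1{\Delta+1}\le\exth\le1-\frac1{2\Delta}.
\end{equation}
These bounds are known~\cite{ABKN,ABKNrobust}, and we recall their short proofs
in Appendix~\ref{app}.

The proof in~\cite{ABKN} rests on the sparse blow-up lemma~\cite{ABHKP}, on the
lemma for $G$ and the common neighbourhood lemma of~\cite{ABET}, on a partition
lemma for $H$ from~\cite{ABKNrobust}, and on the Hajnal--Szemer\'edi theorem.
We use none of these. Apart from Hall's theorem and Chernoff's inequality, we
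quote only the sparse regularity lemma and regularity inheritance for the
neighbourhood of one vertex. Both are already needed to prove the lemmas just
listed, and neither is an embedding result.

Two ideas account for the saving. First, we never repair the regular partition.
We build an absorber which may fail on a small set of host vertices, find that
set by a maximality argument, and then cover it directly. Second, common
neighbourhoods near the worst vertices are shown to be large simply by counting
deleted edges. This replaces the common neighbourhood lemma.

The other techniques are borrowed. Random greedy embedding, with a buffer that
is matched at the end, is due to Koml\'os, S\'ark\"ozy and
Szemer\'edi~\cite{KSS}. The invariants we maintain and the postponement of
vertices follow~\cite{ABHKP}, and postponed vertices are embedded by the
matching argument of Kohayakawa, R\"odl, Schacht and Szemer\'edi~\cite{KRSS}.
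Host vertices that a buffer serves badly also receive separate treatment
in~\cite{KSSalg} and, for buffers in cliques, in~\cite{ABHKP}. Covering bad
vertices by stars with leaves in a random set comes from~\cite{ABET,ABKN}, and
using the extension threshold to distribute $H$ among the clusters comes
from~\cite{ABKNrobust}. Deleting a maximal non-expanding set is a standard
device in the study of expanders.

\medskip\noindent\textbf{Organisation.}
Sections~\ref{sec:tools} and~\ref{sec:reg} list the properties of $G(n,p)$ that
we need. Section~\ref{sec:key} outlines the argument and proves two embedding
lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and
Section~\ref{sec:remarks} contains some remarks.

\section{Notation and Main Tools}\label{sec:tools}

Throughout, $\Gamma\sim G(n,p)$ has vertex set $V$, and $n$ is large. For a
graph $G$ on $V$, let $N_G(v;X)$ be the set of neighbours of $v$ in $X$, and
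let $N^*_G(J;X)$ be the set of vertices of $X$ adjacent to all of $J$. Thus
$N^*_G(\emptyset;X)=X$. We omit $X$ when $X=V$. The expression $(1\pm d)^k$
stands for a number between $(1-d)^k$ and $(1+d)^k$. Rounding is ignored where
it does not matter.

Let $H$ have maximum degree at most $\Delta$, where $\Delta\ge2$, and put
$K=\Delta^4$. We write $\Ball(x)$ for the set of vertices within distance $3$
of $x$ in $H$. Then $|\Ball(x)|<K$, and fewer than $K^2$ vertices are within
distance $7$ of $x$.

\subsection{Probabilistic Tools}

If $\xi$ is a sum of independent random variables with values in $[0,1]$ and
$\mathbb E\xi=\mu$, then Chernoff's inequality (see~\cite[Chapter~2]{JLR})
gives
\[
 \mathbb P(|\xi-\mu|\ge\theta\mu)\le2e^{-\theta^2\mu/3}\quad(0<\theta\le1),
 \qquad
 \mathbb P(\xi\ge t)\le e^{-t}\quad(t\ge8\mu).
\]
We need two standard consequences (compare~\cite{ABET,KRSS}).

\begin{lemma}\label{lem:random}
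For all $\Delta\ge2$ and $d\in(0,1)$ there is $C_0$ such that a.a.s.\ $\Gamma$
has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $X\subseteq V$ and $|X|\ge C_0p^{-1}\log n$, then all but at most
 $C_0p^{-1}\log(en/|X|)$ vertices $w$ satisfy $|N_\Gamma(w;X)|=(1\pm d)p|X|$.
\item Let $a$ be an integer with $C_0p^{-\Delta}\log n\le a\le n$, and let
 $s\le a/8$. Let $J_1,\dots,J_s$ be disjoint, possibly empty, sets of at most
 $\Delta$ vertices each. Then any sets
 $A_t\subseteq N^*_\Gamma(J_t)\setminus(J_1\cup\dots\cup J_s)$ with
 $|A_t|\ge p^{|J_t|}a$, for $t\in[s]$, have distinct representatives.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $X$ of size $x$ and a set $W$ of
$t=\lceil200d^{-2}p^{-1}\log(en/x)\rceil$ vertices. Then
$\frac12\sum_{w\in W}|N_\Gamma(w;X)|$ is a sum of independent variables in
$[0,1]$, with mean between $pt(x-1)/2$ and $ptx/2$. So the probability that all
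vertices of $W$ violate the estimate in the same direction is at most
$2\exp(-d^2ptx/48)\le2(en/x)^{-2x}n^{-t}$. There are at most $(en/x)^xn^t$
choices of $X$ and $W$, and $\sum_{x\ge\log n}(en/x)^{-x}=o(1)$. Hence a.a.s.\
each $X$ has fewer than $2t$ violating vertices.

(b) Suppose that Hall's condition fails. After passing to a subfamily, we may
assume that $T=\bigcup_tA_t$ has fewer than $s$ elements. We have
\[
 \sum_{t=1}^s p^{\Delta-|J_t|}\,|N^*_\Gamma(J_t;T)|\ge p^\Delta sa.
\]
For fixed disjoint sets $J_1,\dots,J_s,T$, the left side is a sum of
independent variables in $[0,1]$, one for each element of $[s]\times T$. Its
mean is at most $p^\Delta s^2\le p^\Delta sa/8$. The inequality therefore has
probability at most $\exp(-p^\Delta sa)\le n^{-C_0s}$. For each $s$ there are
at most $n^{(\Delta+3)s}$ choices of $a,J_1,\dots,J_s,T$, so a union bound
finishes the proof.
\end{proof}

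\section{Regularity and Its Inheritance}\label{sec:reg}

A pair $(X,Y)$ of disjoint vertex sets is \emph{$(\eps,d,p)$-regular} in $G$ if
$e_G(X',Y')\ge(d-\eps)p|X'||Y'|$ for all $X'\subseteq X$ and $Y'\subseteq Y$
with $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$. This property, also known as
lower-regularity, becomes weaker as $\eps$ grows.

The first result we quote is the sparse regularity lemma of Kohayakawa and
R\"odl, in its minimum degree form.

\begin{lemma}[Sparse regularity lemma, {\cite[Lemma~13]{ABET}}]\label{lem:SRL}
For all $\eps>0$ and $\alpha\in[0,1]$ there is $r_1$ such that, if
$pn\to\infty$, then a.a.s.\ the following holds. For every $d\in[0,1]$ and
every spanning subgraph $G\subseteq\Gamma$ with $\delta(G)\ge\alpha pn$, there
are a partition $V=V_0\cup V_1\cup\dots\cup V_r$ and a graph $R$ on $[r]$ such
that
\[
 r\le r_1,\qquad |V_0|\le\eps n,\qquad |V_1|=\dots=|V_r|,\qquad
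 \delta(R)\ge(\alpha-d-\eps)r,
\]
and $(V_i,V_j)$ is $(\eps,d,p)$-regular in $G$ for all $ij\in E(R)$.
\end{lemma}

The statement in~\cite{ABET} is deterministic. It assumes that
$e_G(X,Y)\le(1+\eps^2/1000)p|X||Y|$ for all disjoint sets of size at least
$\eps n/r_1$. By Chernoff's inequality, a.a.s.\ all subgraphs of $\Gamma$
satisfy this.

The second result, which builds on work of Gerke, Kohayakawa, R\"odl and
Steger~\cite{GKRS}, says that a regular pair stays regular inside the
neighbourhoods of most vertices. We state it in a slightly weakened form.

\begin{lemma}[Regularity inheritance, {\cite[Lemmas~1.26 and~1.27]{ABHKP}}]
\label{lem:inherit}
For all $\eps',d>0$ there are $\eps>0$ and $C_0$ such that, for $0<p<1$,
a.a.s.\ the following holds. Let $(X,Y)$ be $(\eps,d,p)$-regular in some
$G\subseteq\Gamma$, with $|X|\ge C_0p^{-2}\log n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|Y|\ge C_0p^{-1}\log n$, then $(N_\Gamma(w;X),Y)$ is
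 $(\eps',d,p)$-regular in $G$ for all but at most $C_0p^{-1}\log(en/|X|)$
 vertices $w\in V$.
\item If $|Y|\ge C_0p^{-2}\log n$, then $(N_\Gamma(w;X),N_\Gamma(w;Y))$ is
 $(\eps',d,p)$-regular in $G$ for all but at most $C_0p^{-2}\log(en/|X|)$
 vertices $w\in V$.
\end{enumerate}
\end{lemma}

\section{Proof Sketch and Key Lemmas}\label{sec:key}

Take any partition given by Lemma~\ref{lem:SRL}. For each cluster $V_i$ we set
aside far-apart \emph{buffer} vertices of $H$ and embed their neighbours at
random. Then any subset of $V_i$ that is not too small contains a possible image
for nearly every one of these buffer vertices. Once a maximal non-expanding set
$Z$ is removed, small subsets of $V_i$ satisfy Hall's condition as well. So the
buffer will be able to absorb leftover vertices, as long as they avoid $Z$.

Next we cover $V_0\cup Z$ by other vertices of $H$, using only that this set is
small. The definition of $\exth$ then distributes the rest of $H$ among the
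clusters in exactly the right numbers. We embed almost all non-buffer vertices
at random, match the few others into reserved sets, and finally match the
buffer to what is left.

We now fix the setting for the rest of the paper. Let $\Delta$ and $\gamma$ be
given. By~\eqref{eq:bounds} we may decrease $\gamma$ so that
$\exth+\gamma\le1$. We may assume $p<1$, since the case $p=1$ is contained in
Definition~\ref{def:ext}. Choose $\eta>0$ so that the extension property of
that definition holds for hosts of minimum degree at least
$(\exth+\gamma/3)n$. Then choose constants, from right to left, with
\[
 \eps_0\ll\eps_1\ll\dots\ll\eps_{2\Delta}=\eps\ll\rho\ll\sigma\ll\beta\ll d
 \ll\eta,\gamma,1/\Delta.
\]
Here $\eps_k$ is small enough for Lemma~\ref{lem:inherit} with input
$\eps_{k+1}$ and $2d$. From now on, \emph{$\eps_k$-regular} means
$(\eps_k,2d,p)$-regular in $G$. Let $C_0$ be large enough for these
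applications and for Lemma~\ref{lem:random}. Let $r_1$ be given by
Lemma~\ref{lem:SRL} for $\eps_0$ and $\alpha=\exth+\gamma$. The constant $C$ is
chosen last.

Fix a graph $\Gamma$ satisfying the conclusions of these three lemmas, and let
$G$ and $H$ be as in Theorem~\ref{thm:main}. Lemma~\ref{lem:SRL}, with density
$2d$, gives a set $V_0$, \emph{clusters} $V_1,\dots,V_r$ of a common size $m$,
and a graph $R$ with $\delta(R)\ge(\exth+\gamma/2)r$ whose edges correspond to
$\eps_0$-regular pairs. By~\eqref{eq:bounds},
\begin{equation}\label{eq:R}
 \text{each vertex of $R$ has at most $r/(\Delta+1)$ non-neighbours, itself
 included.}
\end{equation}
Put $h=\rho m$ and $b=\beta m$.

Constants implicit in $O(\cdot)$ may depend on all the constants above
\emph{except} $C$. Since $p^{-\Delta}\log n\le n/C^\Delta$ and $n=O(m)$, each
quantity of the form $O(p^{k-\Delta}\log n)$ that we meet is less than
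$\eps p^km$.

\begin{definition}[States]
A \emph{state} is a pair $(\varphi,f)$, where $\varphi$ embeds an induced
subgraph of $H$ into $G$, and $f$ is a homomorphism from an induced subgraph of
$H-\dom(\varphi)$ to $R$. Vertices in $\dom(\varphi)$ are \emph{embedded},
vertices in $\dom(f)$ are \emph{assigned}, and vertices of $G$ outside the
image of $\varphi$ are \emph{free}. Put $X_i=f^{-1}(i)$.

For an unembedded vertex $x$, let $J_x$ be the set of images of its embedded
neighbours, and let $k_x=|J_x|$. If $x$ is assigned, let
\[
 U_x=N^*_\Gamma(J_x;V_{f(x)})\qquad\text{and}\qquad A_x=N^*_G(J_x;V_{f(x)}).
\]
The state is \emph{tame} if it satisfies (S1) and (S2) below. For
$P\subseteq V$, it is \emph{$P$-good} if it also satisfies (S3).
\begin{enumerate}[label=(S\arabic*)]
\item $|U_x|=(1\pm d)^{k_x}p^{k_x}m$ for each assigned $x$.
\item $(U_x,U_{x'})$ is $\eps_{k_x+k_{x'}}$-regular for each edge $xx'$ of $H$
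 with both ends assigned.
\item $|A_x\cap P|\ge(dp)^{k_x}m/2$ for each assigned $x$.
\end{enumerate}
\end{definition}

To \emph{embed $y$ at $w$}, where $w\in N^*_G(J_y)$ is free, is to set
$\varphi(y)=w$ and remove $y$ from $\dom(f)$ if it was there. The symbols
$X_i,J_x,k_x,U_x,A_x$ always refer to the current state. Our first lemma shows
that few choices of $w$ do any damage.

\begin{lemma}[One-step lemma]\label{lem:step}
Let $y$ be an unembedded vertex in a tame state.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all but $O(p^{k_y-\Delta}\log n)$ free vertices $w\in N^*_G(J_y)$,
 embedding $y$ at $w$ gives a tame state.
\item Let $xy$ be an edge with both ends assigned, and let $T\subseteq U_x$
 have size at least $\rho(dp)^{k_x}m$. Then all but at most $2\eps p^{k_y}m$
 vertices $w\in U_y$ satisfy $|N_G(w;T)|\ge dp|T|$.
\item Suppose that the state is $P$-good and $y$ is assigned. Then all but at
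 most $3\Delta\eps p^{k_y}m$ free vertices $w\in A_y$ are \emph{safe} for $y$,
 meaning that embedding $y$ at $w$ gives a $P$-good state.
\end{enumerate}
\end{lemma}

\begin{proof}
By (S1), each assigned $x$ satisfies
$C_0p^{k_x-\Delta}\log n\le|U_x|\le2p^{k_x}m$.

(a) Embedding $y$ at $w$ replaces $U_x$ by $N_\Gamma(w;U_x)$ for each assigned
neighbour $x$ of $y$, and changes no other set $U_x$. Consider such an $x$.
Then $k_x,k_y\le\Delta-1$. By Lemma~\ref{lem:random}(a), only
$O(p^{-1}\log n)$ choices of $w$ violate (S1) for $x$.

Now let $x'\ne y$ be an assigned neighbour of $x$. Then $k_x\le\Delta-2$ and
$k_{x'}\le\Delta-1$. If $x'y\notin E(H)$, then by Lemma~\ref{lem:inherit}(a)
only $O(p^{-1}\log n)$ choices violate (S2) for $xx'$. If $x'y\in E(H)$, then
$k_{x'},k_y\le\Delta-2$, and by Lemma~\ref{lem:inherit}(b) only
$O(p^{-2}\log n)$ choices do so. In every case the bound is
$O(p^{k_y-\Delta}\log n)$.

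(b) The pair $(U_y,U_x)$ is $\eps$-regular and $|T|\ge\eps|U_x|$. Since
$2d-\eps\ge d$, fewer than $\eps|U_y|$ vertices of $U_y$ have fewer than
$dp|T|$ neighbours in $T$.

(c) Use (a), and use (b) with $T=A_x\cap P$ for each assigned neighbour $x$
of $y$.
\end{proof}

A \emph{test set} is a subset of a cluster of size at least $h$. Given a test
set $T\subseteq V_i$, call $x\in X_i$ \emph{$T$-poor} if
$|A_x\cap T|<(dp)^{k_x}|T|$. A vertex with no embedded neighbour is never poor.
The next lemma shows that random embedding creates few poor vertices, for all
test sets at once.

\begin{lemma}[Random greedy lemma]\label{lem:greedy}
Consider a $P$-good state with $|X_i|\le m$ for all $i$. Let $Y$ be a set of
assigned vertices and $F$ a set of free vertices, with
$|F\cap V_i|\ge|Y\cap X_i|+h$ for all $i$. Then we can embed some vertices
$y\in Y$, each in $F\cap V_{f(y)}$, and reach a $P$-good state such that
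\begin{enumerate}[label=\textup{(\alph*)}]
\item for each $i$, the set $F_i$ of vertices of $F\cap V_i$ that are still
 free is a test set, and every remaining vertex of $Y\cap X_i$ is $F_i$-poor;
\item for each test set $T$, fewer than $h$ vertices are $T$-poor that were not
 $T$-poor at the start.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_i$ denote the currently free part of $F\cap V_i$. It will always have at
least $h$ elements. As long as there are $i$ and $y\in Y\cap X_i$ such that $y$
is not $F_i$-poor, take the first such $y$ in some fixed order and embed it at
a uniformly random safe vertex of $A_y\cap F_i$. By Lemma~\ref{lem:step}(c),
the number of choices is at least
\[
 (\rho d^\Delta-3\Delta\eps)p^{k_y}m\ge\rho d^\Delta p^{k_y}m/2.
\]
The process ends in a $P$-good state satisfying (a).

Fix a test set $T\subseteq V_i$. Call a step a \emph{trial} if the vertex being
embedded has a neighbour in $X_i$. There are at most $\Delta m$ trials. A trial
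\emph{fails} if some vertex becomes $T$-poor in it. Apply
Lemma~\ref{lem:step}(b) to $A_x\cap T$, for each neighbour $x\in X_i$ that is
not $T$-poor. This shows that, whatever the history, a trial fails with
probability at most $q=4\Delta\eps/(\rho d^\Delta)$.

If (b) is violated for $T$, then at least $h/\Delta$ trials fail, which has
probability at most $2^{\Delta m}q^{h/\Delta}$. There are at most $r2^m$ test
sets, and $r2^{(\Delta+1)m}q^{\rho m/\Delta}<1$ because $\eps\ll\rho$. So some
outcome satisfies (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We continue in the setting of Section~\ref{sec:key}. Fix a set $S\subseteq V$
with
\begin{equation}\label{eq:S}
 |S\cap V_i|\le2h\ \text{ for all $i\in[r]$}\qquad\text{and}\qquad
 |N_G(v;S)|\ge\rho pn/2\ \text{ for all $v\in V$}.
\end{equation}
By Chernoff's inequality, selecting each vertex independently with probability
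$\rho$ a.a.s.\ gives such a set.

In $H$, greedily choose a maximal set of vertices at pairwise distance at least
$8$, beginning with $Cp^{-2}/K^2$ vertices that lie in no triangle. We call the
chosen vertices \emph{centres}. The initial ones are \emph{special} and the
others are \emph{ordinary}. As $p^{-2}=o(n)$, there are at least $n/(2K^2)$
ordinary centres. The balls around distinct centres are disjoint, and no edge
joins two of them.

\subsubsection*{Building the Absorber}

For each $i\in[r]$, extend $\{i\}$ to a clique $R_i$ of $R$ on $\Delta+1$
vertices, always adding a common neighbour that has so far been added least
often. There are $\Delta r$ additions in all, and by~\eqref{eq:R} each has at
least $r/(\Delta+1)$ options. Hence every vertex of $R$ lies in at most
$\Delta(\Delta+1)+2\le K$ of these cliques.

Take disjoint sets $B_1,\dots,B_r$ of $b$ ordinary centres each, and let $B$ be
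their union. For $x\in B_i$, define $f$ on $\Ball(x)$ to be a proper colouring
with colour set $R_i$ in which $x$ has colour $i$. With $\varphi$ empty, this
is a $V$-good state with no poor vertices, and $|X_j|\le K^2b\le dm$ for all
$j$. Apply Lemma~\ref{lem:greedy} with $Y=N_H(B)$ and $F=V\setminus S$. In the
resulting state,
\begin{equation}\label{eq:poor}
 \text{for each test set $T$, fewer than $h$ vertices are $T$-poor.}
\end{equation}
In particular,
\begin{equation}\label{eq:large}
 \text{each test set $T\subseteq V_i$ is disjoint from $A_x$ for fewer than
 $h$ vertices $x\in B_i$.}
\end{equation}

Call $Z\subseteq V\setminus V_0$ \emph{small} if $|Z\cap V_i|<h$ for all $i$.
For small $Z$, let $P(Z)$ be the set of free vertices outside
$V_0\cup S\cup Z$. Then $|P(Z)\cap V_j|\ge(1-2d)m\ge m/2$ for all $j$. Let
$B_i(Z)$ consist of those $x\in B_i$ such that all neighbours of $x$ are
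embedded and every assigned vertex of $\Ball(x)$ satisfies (S3) with $P=P(Z)$.
Enlarging $Z$ can only shrink $B_i(Z)$.

\begin{claim}\label{clm:absorber}
There is a small set $Z$ such that, for each $i$, we have $|B_i(Z)|\ge b/2$,
and every $T\subseteq V_i\setminus Z$ with $|T|<h$ meets $A_x$ for at least
$|T|$ vertices $x\in B_i(Z)$.
\end{claim}

\begin{proof}
Let $Z$ be any small set and let $x\in B_i\setminus B_i(Z)$. If $x$ has an
unembedded neighbour, then by Lemma~\ref{lem:greedy}(a) that neighbour is
$(P(\emptyset)\cap V_j)$-poor for some $j\in R_i$. Otherwise a vertex of
$\Ball(x)$ violates (S3), and so is $(P(Z)\cap V_j)$-poor for some $j\in R_i$.
By~\eqref{eq:poor},
\[
 |B_i(Z)|\ge b-2(\Delta+1)h\ge b/2\ge3h.
\]

Now choose $Z$ maximal among the small sets such that, for each $i$, the set
$Z\cap V_i$ meets $A_x$ for at most $|Z\cap V_i|$ vertices $x\in B_i(Z)$. The
empty set has this property. Suppose that some $T\subseteq V_i\setminus Z$,
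necessarily non-empty, violates the claim. Then $T'=T\cup(Z\cap V_i)$ meets
$A_x$ for at most $|T'|<2h$ vertices $x\in B_i(Z)$. So it is disjoint from
$A_x$ for more than $h$ of them, and~\eqref{eq:large} gives $|T'|<h$. Thus
$Z\cup T$ is small. Since $B_j(Z\cup T)\subseteq B_j(Z)$ for all $j$, this
contradicts the maximality of $Z$.
\end{proof}

From now on fix this $Z$, and fix $P=P(Z)$, $B^*_i=B_i(Z)$ and
$B^*=\bigcup_iB^*_i$. Remove the balls around $B\setminus B^*$ from the domains
of $\varphi$ and $f$. This does not alter $J_x$ for any vertex that stays
assigned. The new state is therefore $P$-good and satisfies~\eqref{eq:poor},
and all of $P\cup S$ is free. For $x\in B^*$ the set $A_x$ will not change
again, since all neighbours of $x$ are embedded.

\subsubsection*{Covering the Exceptional Vertices}

The absorber cannot handle $V_0\cup Z$, so we use up these vertices now. Note
that $|V_0\cup Z|\le2rh$ and $|V\setminus P|\le3dn$.

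\begin{claim}\label{clm:cover}
By embedding or assigning all vertices in the balls around at most $2rh$
further centres, we can reach a $P$-good state in which all of $P$ and none of
$V_0\cup Z$ is free. Moreover, only centres and their neighbours are embedded,
and each $X_i$ gains at most $K^2h$ vertices.
\end{claim}

\begin{proof}
For $w\in V$ let $D(w)=N_\Gamma(w)\setminus N_G(w;P)$. Call $w$ \emph{typical}
if
\begin{itemize}
\item $|D(w)|\le pn/(\Delta+1)$,
\item $|N_\Gamma(w;V_i)|=(1\pm d)pm$ for all $i\in[r]$, and
\item $(N_\Gamma(w;V_i),V_j)$ is $\eps_1$-regular for all $i,j$ adjacent in
 $R$.
\end{itemize}
Call it \emph{strongly typical} if, in addition,
$(N_\Gamma(w;V_i),N_\Gamma(w;V_j))$ is $\eps_1$-regular for all $ij\in E(R)$.

Apply Lemma~\ref{lem:random}(a) to $V$ and to a superset of $V\setminus P$ of
size $3dn$. It shows that all but $O(p^{-1})$ vertices $w$ satisfy
\[
 |D(w)|\le(1+d)pn-(\exth+\gamma)pn+6dpn\le pn/(\Delta+1).
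\]
Now apply Lemmas~\ref{lem:random}(a) and~\ref{lem:inherit} to the clusters,
noting that $\log(en/m)=O(1)$. We find that all but $O(p^{-1})$ vertices are
typical, and all but $O(p^{-2})$ are strongly typical.

Go through the vertices $v\in V_0\cup Z$, taking the atypical ones first and
skipping any vertex that is not free when its turn comes. Embed an unused
centre $x$ at $v$, choosing $x$ ordinary if $v$ is strongly typical and special
otherwise. There are enough centres, because $rb+2rh\le n/(2K^2)$ and $C$ is
large. Before moving to the next $v$, we deal with $\Ball(x)$ in two stages.

\smallskip\noindent\emph{Stage 1.}
We arrange, embedding the neighbours of $x$ if necessary, that there is a set
$W$ which contains $J_z$ for all unembedded $z\in\Ball(x)$ and that the
following hold.
\begin{enumerate}[label=(W\arabic*)]
\item Extending $f$ to any set of unembedded vertices of $\Ball(x)$, by any
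 homomorphism to $R$, gives a tame state.
\item $|N^*_\Gamma(J\setminus\{w\};D(w))|\le(1+d)^{|J|-1}p^{|J|}n/(\Delta+1)$
 whenever $w\in J\subseteq W$.
\end{enumerate}
If $v$ is typical, take $W=\{v\}$. Both properties follow from the definitions,
since two neighbours of $x$ can be adjacent only if $v$ is strongly typical.

If $v$ is atypical, then $x$ is special, so its neighbours $y_1,\dots,y_\ell$
form an independent set. Let $S_v$ be the set of free typical vertices in
$N_G(v;S)$. Only $O(p^{-1})$ vertices of $S$ have been used so far, and
$p^{-1}=o(pn)$, so $|S_v|\ge\rho pn/4$ by~\eqref{eq:S}. Pick
$w_1,\dots,w_\ell\in S_v$ independently and uniformly at random. We show that
with positive probability they are distinct, and (W1) and (W2) hold for
$W=\{w_1,\dots,w_\ell\}$ once each $y_t$ is embedded at $w_t$.

A repetition has probability $O(1)/|S_v|$. For (W1) there are at most $(r+1)^K$
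extensions of $f$ to consider. Before the $y_t$ are embedded, each extension
gives a tame state, because its new vertices have no embedded neighbours. Now
embed $y_1,\dots,y_\ell$ in turn. As $k_{y_t}=1$, Lemma~\ref{lem:step}(a) shows
that tameness is lost with probability $O(p^{1-\Delta}\log n)/|S_v|$.

Property (W2) holds when $|J|=1$, since the $w_t$ are typical. If it fails for
some $w$, take a minimal failing $J$ and any $w'\in J\setminus\{w\}$. The set
$X=N^*_\Gamma(J\setminus\{w,w'\};D(w))$ has size at most
$s=(1+d)^{|J|-2}p^{|J|-1}n/(\Delta+1)$, and yet $|N_\Gamma(w';X)|>(1+d)ps$.
Here $X$ does not depend on the choice of $w'$, and
$C_0p^{-1}\log n\le\lfloor s\rfloor\le n$. By Lemma~\ref{lem:random}(a),
applied to a superset of $X$ of size $\lfloor s\rfloor$, this event has
probability $O(p^{-1}\log n)/|S_v|$ for each of the $O(1)$ choices of indices.

The total failure probability is thus $O(p^{1-\Delta}\log n)/(pn)$, which is
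less than $1$. Fix a successful choice.

\smallskip\noindent\emph{Stage 2.}
We assign the unembedded vertices $z\in\Ball(x)$ one by one. Put $k=k_z$, and
call $j\in[r]$ \emph{forbidden} if $|N^*_G(J_z;P\cap V_j)|<(dp)^km/2$. If
$k=0$, nothing is forbidden.

Let $k\ge1$. Applying (W1) to the single assignment $z\mapsto j$ gives
$|N^*_\Gamma(J_z;V_j)|\ge(1-d)^kp^km$. If $j$ is forbidden, then at least
$((1-d)^k-d)p^km$ vertices of this set lie outside $N^*_G(J_z;P)$. Each of them
belongs to $N^*_\Gamma(J_z\setminus\{w\};D(w))$ for some $w\in J_z$. By (W2)
and $n\le rm/(1-\eps_0)$, the number of forbidden indices is at most
\[
 \frac{k(1+d)^{k-1}n}{(\Delta+1)((1-d)^k-d)m}\le\frac{kr}{\Delta+1/2}.
\]
The vertex $z$ has at most $\Delta-k$ assigned neighbours, and by~\eqref{eq:R}
each of them rules out at most $r/(\Delta+1)$ more indices. This leaves at
least $r-\Delta r/(\Delta+1/2)=r/(2\Delta+1)$ options for $f(z)$. Choose one
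that has been used least often in all runs of Stage~2 so far.

\smallskip
The state remains tame by (W1), and (S3) holds because forbidden indices are
avoided. All new images lie in $V_0\cup Z\cup S$, so $P$ stays free. Finally,
at most $2Krh$ vertices are assigned in total, so no index is used more than
$2K(2\Delta+1)h+1\le K^2h$ times.
\end{proof}

\subsubsection*{Assigning the Remaining Vertices}

Define a graph $G^*$ on $V$ by joining two vertices if one of them is not free,
or if they lie in clusters that are adjacent in $R$. As no vertex of $V_0$ is
free,
\[
 \delta(G^*)\ge\delta(R)m\ge(\exth+\gamma/3)n.
\]
We have $|X_i|\le K^2(b+h)\le|P\cap V_i|$, so each $X_i$ can be mapped
injectively to free vertices of $V_i$. Together with $\varphi$, these maps
embed into $G^*$ an induced subgraph of $H$ on at most $K(rb+2rh)\le\eta n$
vertices. By the choice of $\eta$, this extends to an embedding $\psi$ of $H$
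into $G^*$.

For every unembedded $x$, let $f(x)$ be the index of the cluster containing
$\psi(x)$. This extends $f$ to a homomorphism from $H-\dom(\varphi)$ to $R$.
Since $\psi$ is a bijection,
\begin{equation}\label{eq:sizes}
 \text{$V_i$ has exactly $|X_i|$ free vertices, for each $i\in[r]$.}
\end{equation}
Every newly assigned vertex lies outside the balls in use, and so has distance
at least $3$ from all embedded vertices. Hence neither it nor any of its
neighbours has an embedded neighbour. The state is therefore still $P$-good,
and no newly assigned vertex is poor. By~\eqref{eq:poor} and
Claim~\ref{clm:cover},
\begin{equation}\label{eq:poor2}
 \text{for each test set $T$, fewer than $(K^2+1)h$ vertices are $T$-poor.}
\end{equation}
From here on every vertex $x$ is embedded in $V_{f(x)}$, which
preserves~\eqref{eq:sizes}.

\subsubsection*{Embedding Everything but the Buffer}

Choose disjoint sets $Q_0,\dots,Q_K\subseteq P$ by placing each vertex of $P$,
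independently of the others, in $Q_c$ with probability $\sigma$ for each $c$.
Let $Q$ be their union. Since $p^\Delta n\ge C^\Delta\log n$, Chernoff's
inequality and a union bound give a choice in which $|Q\cap V_i|\le b/4$ and
\begin{equation}\label{eq:Q}
 |N^*_G(J;P\cap V_i)|\ge(dp)^{|J|}m/2\quad\Longrightarrow\quad
 |N^*_G(J;Q_c\cap V_i)|\ge\sigma(dp)^{|J|}m/4
\end{equation}
for all $i$, all $c$ and all $J\subseteq V$ with $|J|\le\Delta$.

\begin{claim}\label{clm:reserve}
Consider a $P$-good state in which all of $Q_c$ is free. Let $M\subseteq X_i$
consist of at most $(K^2+2)h$ vertices, no two with a common neighbour. Then
there are distinct vertices $w_y\in A_y\cap Q_c$, for $y\in M$, such that $w_y$
is safe for $y$.
\end{claim}

\begin{proof}
Put $a=\lfloor\sigma d^\Delta m/8\rfloor$. By (S3), \eqref{eq:Q} and
Lemma~\ref{lem:step}(c), at least $p^{k_y}a$ vertices of $A_y\cap Q_c$ are safe
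for $y$. The sets $J_y$ are disjoint from each other and from $Q_c$, and
$|M|\le a/8$ because $\rho\ll\sigma$. So Lemma~\ref{lem:random}(b) applies.
\end{proof}

Let $Y$ be the set of assigned vertices outside $B^*$, and let $F$ be the set
of free vertices outside $Q$. By~\eqref{eq:sizes} and $|B_i^*|\ge b/2$,
\[
 |F\cap V_i|\ge|X_i|-b/4\ge|Y\cap X_i|+h.
\]
Apply Lemma~\ref{lem:greedy}. By its two conclusions and~\eqref{eq:poor2},
fewer than $(K^2+2)h$ vertices of $Y$ remain in each $X_i$.

Greedily split the remaining vertices of $Y$ into classes $Y_1,\dots,Y_K$, each
consisting of vertices at pairwise distance at least $4$ in $H$. For
$c=1,\dots,K$ in turn, apply Claim~\ref{clm:reserve} to each set $Y_c\cap X_i$,
and then embed all $y\in Y_c$ at their vertices $w_y\in Q_c$ simultaneously.
Each instance of (S1)--(S3) concerns one vertex or one edge of $H$, and so is
affected by at most one $y\in Y_c$. As each $w_y$ is safe, the state remains
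$P$-good.

\subsubsection*{Completing the Embedding}

Now $X_i=B^*_i$ for all $i$, and all of $Q_0$ is free. By~\eqref{eq:sizes}, the
set $L_i$ of free vertices in $V_i$ has size $|B^*_i|$. Since $B^*$ is
independent, it remains to find, for each $i$, distinct representatives of the
sets $A_x\cap L_i$ with $x\in B_i^*$. We check Hall's condition for a set
$M\subseteq B^*_i$.

If $|M|<h$, the condition holds by Claim~\ref{clm:reserve} with $c=0$. Suppose
that $|M|\ge h$, and let $T=L_i\setminus\bigcup_{x\in M}A_x$. Then $|T|<h$
by~\eqref{eq:large}. Also $T\cap Z=\emptyset$, as no vertex of $Z$ is free. By
Claim~\ref{clm:absorber}, the set $T$ meets $A_x$ for at least $|T|$ vertices
$x\in B^*_i$, and none of these lies in $M$. Hence
\[
 |M|\le|B^*_i|-|T|=|L_i\setminus T|=\Bigl|\bigcup_{x\in M}(A_x\cap L_i)\Bigr|.
\]
Hall's theorem now completes the embedding of $H$ into $G$. This proves
Theorem~\ref{thm:main}. \qed

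\section{Concluding Remarks}\label{sec:remarks}

The extension threshold is used just once, for the dense graph $G^*$. The rest
of the argument needs only $\delta(G)\ge(1-1/(\Delta+1)+\gamma)pn$. The
vertices of $H$ outside triangles are also used just once, in
Claim~\ref{clm:cover}, to cover the $O(p^{-2})$ vertices that are not strongly
typical.

Our proof does not improve the range of $p$, because it relies on common
neighbourhoods of $\Delta$ vertices having size at least a large multiple of
$\log n$. For $G(n,p)$ itself, with no edges deleted, Campos, Morris, Morris
and Riordan~\cite{CMMR} have recently obtained universality for
$p\ge n^{-2/(\Delta+2)+o(1)}$. Their method is quite different, although it too
contains a step that covers an arbitrary small set of bad vertices. We do not
know whether Theorem~\ref{thm:main} has an analogue in that range.

\appendix

\section{Bounds on the Extension Threshold}\label{app}

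For the lower bound in~\eqref{eq:bounds}, take the complete
$(\Delta+1)$-partite graph with parts of sizes $t-1,t+1,t,\dots,t$. It has
$(\Delta+1)t$ vertices and minimum degree $\Delta t-1$, and it does not contain
$t$ disjoint copies of $K_{\Delta+1}$.

The upper bound is the switching argument of Sauer and Spencer, as adapted
in~\cite{ABKNrobust}. Let $\delta(G)\ge(1-1/(2\Delta)+\gamma)n$, so that each
vertex has at most $(1/(2\Delta)-\gamma)n$ non-neighbours, itself included.
Suppose that an embedding of $H[X]$ is given, where $|X|\le\gamma n$. Extend it
to a bijection $\psi\colon V(H)\to V(G)$ that maps as few edges as possible to
non-edges.

Suppose that some edge is mapped to a non-edge. It has an end $x\notin X$.
Exclude a vertex $x'$ if $x'\in X$, or if $\psi(x')$ is a non-neighbour of
$\psi(z)$ for some $z\in N_H(x)$, or if $\psi(x)$ is a non-neighbour of
$\psi(z)$ for some $z\in N_H(x')$. At most
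$\gamma n+2\Delta(1/(2\Delta)-\gamma)n<n$ vertices are excluded, and they
include $x$ and its neighbours. Take any other vertex $x'$ and exchange the
images of $x$ and $x'$. All edges at $x$ or $x'$ are then mapped to edges, and
no other edge is affected. This contradicts the choice of $\psi$, so $\psi$ is
an embedding.

\end{document}
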